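# Blow-up and the limits of linearizability for the nonlinear Schrödinger equation in laboratory coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The focusing nonlinear Schrödinger equation in laboratory coordinates is studied on the half line with an arbitrary complex Robin boundary condition. The known linearizable conditions are shown to be the only ones for which every finite-energy solution exists for all real times. For all the others, a monotone spectral function gives a necessary and sufficient criterion for finite-time blow-up. In particular, the Neumann problem at an inflow boundary blows up for an open and dense set of initial data. The rate and profile of the collapse are found for an open set of data.

**Keywords:** nonlinear Schrödinger equation, boundary value problems, laboratory frame, blow-up, solitons

## 1. Introduction

An integrable equation posed on a half line can be solved as effectively as on the whole line only for special boundary conditions (BCs), called linearizable. For the nonlinear Schrödinger (NLS) equation, the classical examples are the Dirichlet, Neumann and real Robin BCs [1–4]. The corresponding boundary value problems (BVPs) are solved by a nonlinear method of images, which extends the solution to the whole line.

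Plaisier Leisman, Biondini and Kovačič [5] pointed out that these results refer to a frame moving with the group velocity $c\in\mathbb R$. They therefore considered the equation in the laboratory frame,

$$
i(q_t+cq_x)=q_{xx}+2|q|^2q,\qquad x>0, \tag{1.1}
$$

with the BC

$$
q_x(0,t)+\alpha q(0,t)=0,\qquad \alpha\in\mathbb C. \tag{1.2}
$$

They showed that a Bäcklund transformation linearizes this problem when $\operatorname{Im}\alpha=-c/2$, and that their construction is inconsistent otherwise. This leaves out the Neumann BC whenever $c\neq0$. It remained open whether a different extension could succeed, and how solutions behave for the excluded values of $\alpha$.

The case $\operatorname{Im}\alpha=-c/2$ is equivalent to the standard real Robin problem, for which global existence, Riemann–Hilbert representations and long-time asymptotics are known [6–8]. More recent work treats higher-order integrable BCs [9], the NLS hierarchy [10], and real Robin BCs with decaying forcing [11]. None of these works covers the remaining values of $\alpha$.

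The purpose of this Letter is to treat all $\alpha\in\mathbb C$. The relevant parameters are

$$
a=\operatorname{Re}\alpha,\qquad \nu=c+2\operatorname{Im}\alpha,
$$

so that the class found in [5] is $\nu=0$. For initial data in $H^1(0,\infty)$ and positive times, we prove the following classification.

| Parameters | Data that blow up in finite time |
|---|---|
| $\nu\le0$ | none |
| $\nu>0$, $a<0$ | a nonempty open set, containing no data of small mass |
| $\nu>0$, $a\ge0$ | an open and dense set |

Reversing time changes the sign of $\nu$. Hence the condition $\operatorname{Im}\alpha=-c/2$ is necessary for any method of images that produces global solutions. We also characterize the blow-up solutions spectrally, bound their lifespan from both sides, and identify a stable regime of collapse.

Blow-up on the half line has been obtained by virial arguments for nonlinear BCs [12] and for the derivative NLS equation [13]. Here the BC is linear and the nonlinearity is mass-subcritical. The boundary acts as a point source of linear gain, like the "hot spots" reviewed in [14].

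Following spectral data in time under a perturbation is a standard idea [15]. In [11] it is combined with uniform bounds on the Jost solutions, and for $\nu=0$ our spectral function reduces to the conserved function of [8]. The new observation is that, for $\nu\ne0$, this function is exactly monotone on a suitably shifted line of the spectral plane.

This work is organized as follows. Section 2 sets up the problem and its Jost solution. Section 3 proves the blow-up criterion, and section 4 derives the classification. Section 5 describes the behavior of the collapsing solutions, and section 6 contains some final remarks.

## 2. The Robin problem on the half line

We write $\|\cdot\|$ for the norm of $L^2(0,\infty)$ and $H^s$ for $H^s(0,\infty)$. A dot denotes $d/dt$.

**Change of variables.** Setting $q=e^{i(cx/2-c^2t/4)}\bar u$ turns Eqs. (1.1)–(1.2) into

$$
iu_t+u_{xx}+2|u|^2u=0,\qquad u_x(0,t)+\kappa u(0,t)=0,\qquad \kappa=a-\frac{i\nu}{2}. \tag{2.1}
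$$

The map $u(x,t)\mapsto\bar u(x,-t)$ preserves $a$ and reverses $\nu$. We also use the two functions

$$
v=e^{-i\nu x/2}u,\qquad p=e^{i\nu x/2}u .
$$

**Local solvability.** Give $H^1$ the equivalent norm $\|u\|_*^2=\|u_x+\kappa u\|^2+\|u\|^2$. Let $L=i\partial_x^2$ on the dense domain

$$
X=\{u\in H^3:\ u_x(0)+\kappa u(0)=0\}.
$$

Integration by parts gives $\operatorname{Re}\langle Lu,u\rangle_*=\frac\nu2|u(0)|^2$, which is bounded in modulus by a multiple of $\|u\|_*^2$. For large $\sigma>0$, both operators $\sigma\pm L$ map $X$ onto $H^1$: one solves on the whole line and adds a decaying exponential to meet the BC. By the Lumer–Phillips theorem, $L$ generates a strongly continuous group on $H^1$.

The nonlinearity is smooth on $H^1$, viewed as a real space, and Lipschitz on bounded sets. Standard semigroup theory [16, Section 6.1] therefore yields the following facts.

- Each datum in $H^1$ has a unique maximal mild solution $u\in C([0,T);H^1)$.
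- If $T<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\to T$. We then say that the solution *blows up*.
- For $t_0<T$, nearby data yield solutions on $[0,t_0]$ that depend continuously on the data.
- Data in $X$ give solutions in $C([0,T);H^3)\cap C^1([0,T);H^1)$ that remain in $X$.

We derive all evolution identities for data in $X$. Their integrated forms extend to $H^1$ data by density. Since the right-hand sides are continuous in $t$, the differential forms then hold as well.

**Balance laws.** For $w\in H^1$ and $\beta\in\mathbb R$, let

$$
E_\beta(w)=\int_0^\infty(|w_x|^2-|w|^4)\,dx-\beta|w(0)|^2 .
$$

Expanding the square and integrating by parts gives

$$
\Big\|w_x+\Big(\beta+\int_0^x|w|^2\Big)w\Big\|^2=E_\beta(w)+\tfrac13\big[(\beta+\|w\|^2)^3-\beta^3\big]. \tag{2.2}
$$

For a solution of Eq. (2.1), define

$$
M=\|u\|^2,\qquad h=|u(0,t)|^2,\qquad K=M^2+2aM,
$$

$$
W=a+\int_0^x|u|^2,\qquad D=\|v_x+Wv\|^2 .
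$$

In the original variables, $D=\|q_x+(\alpha+\int_0^x|q|^2)q\|^2$.

The function $v$ satisfies $v_x+av=0$ at $x=0$, and

$$
v_t=iN-\tfrac{i\nu^2}{4}v-\nu v_x,\qquad N=v_{xx}+2|v|^2v .
$$

Since $\int\bar Nv$ is real,

$$
\frac{d}{dt}E_a(v)=-2\operatorname{Re}\int\bar Nv_t=2\nu\operatorname{Re}\int\bar Nv_x=-\nu h(a^2+h).
$$

Combining this with the mass flux at $x=0$ and Eq. (2.2), we obtain

$$
\dot M=\nu h,\qquad \dot D=\nu h(K-h). \tag{2.3}
$$

Moreover, $K-h=2\operatorname{Re}\int\bar v(v_x+Wv)$, so

$$
|K-h|\le2\sqrt{MD}. \tag{2.4}
$$

Write $M_0=M(0)$. Since $M$ is monotone, Eqs. (2.3) and (2.4) imply

$$
\sqrt{D(t)}\le\sqrt{D(0)}+\tfrac23\big|M(t)^{3/2}-M_0^{3/2}\big|.
$$

Also $\|v_x\|\le\sqrt D+(|a|+M)\sqrt M$. The mass thus controls the $H^1$ norm, and

$$
T<\infty\quad\Longrightarrow\quad M(t)\to\infty\ \text{ as }t\to T. \tag{2.5}
$$

**Direct scattering problem.** For $\operatorname{Re}\mu>0$, let $\psi=(\psi_1,\psi_2)$ solve

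$$
\psi_{1,x}=\mu\psi_1+p\psi_2,\qquad \psi_{2,x}=-\bar p\psi_1,\qquad \psi\to(0,1)\ \text{ as }x\to\infty. \tag{2.6}
$$

The associated integral equations are

$$
\psi_1=-\int_x^\infty e^{-\mu(y-x)}p\psi_2\,dy,\qquad \psi_2=1+\int_x^\infty\bar p\psi_1\,dy .
$$

Young's inequality gives $\|\psi_1\|\le\|p\|\,\|\psi_2\|_\infty/\operatorname{Re}\mu$, and likewise on any interval $(x_0,\infty)$. The Neumann series therefore converges on $(x_0,\infty)$ for large $x_0$, and the differential equation continues the solution to $x=0$. It follows that $\psi$ exists for every $p\in L^2$, is analytic in $\mu$, and is real-analytic in $p$.

Denote its boundary values by

$$
f(\mu,t)=\psi_1|_{x=0},\qquad g(\mu,t)=\psi_2|_{x=0}.
$$

Every solution of the system (2.6) satisfies $\partial_x|\psi|^2=2\operatorname{Re}\mu\,|\psi_1|^2\ge0$. Hence $|\psi|\le1$, and

$$
0<|f|^2+|g|^2\le1,\qquad |1-g|\le M/\operatorname{Re}\mu. \tag{2.7}
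$$

In the notation of [5], real values of $\mu$ correspond to $k=-(c+\nu)/4+i\mu/2$. For $\nu=0$ this is the line of self-symmetric eigenvalues.

**Time evolution.** Put $\lambda=\mu-i\nu/2$. The vector $\phi=(e^{-i\nu x/2}\psi_1,\psi_2)^T$ satisfies $\phi_x=U\phi$, where

$$
U=\begin{pmatrix}\lambda&u\\-\bar u&0\end{pmatrix},\qquad
V=i\begin{pmatrix}\lambda^2+|u|^2&\lambda u+u_x\\ \bar u_x-\lambda\bar u&-|u|^2\end{pmatrix}
$$

is a Lax pair for Eq. (2.1), that is, $U_t-V_x+[U,V]=0$. Thus $\phi_t-V\phi$ solves the $x$-equation and vanishes as $x\to\infty$. Its length is nondecreasing in $x$, so it is identically zero.

We evaluate $\phi_t=V\phi$ at $x=0$ and use the BC. Since $\lambda-\kappa=\mu-a$ and $\lambda+\bar\kappa=\mu+a$, we find, with $b=u(0,t)$,

$$
\begin{aligned}
\dot f&=\big[\nu\mu+i(\mu^2-\nu^2/4+h)\big]f+i(\mu-a)\,b\,g,\\
\dot g&=-ihg-i(\mu+a)\,\bar b\,f .
\end{aligned} \tag{2.8}
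$$

## 3. A spectral criterion for blow-up

### 3.1. A monotone spectral function

For real $\mu>|a|$, define

$$
F(\mu,t)=|f|^2-\frac{\mu-a}{\mu+a}\,|g|^2 .
$$

When Eq. (2.8) is used to differentiate $F$, all terms containing the unknown boundary value $b$ cancel. What remains is

$$
\dot F=2\nu\mu\,|f|^2. \tag{3.1}
$$

**Theorem 1.** *Let $\nu>0$.*

*(i) If $F(\mu,t_0)>0$ for some $\mu>|a|$ and $t_0\in[0,T)$, then*

$$
T\le t_0+\frac1{2\nu\mu}\log\frac1{F(\mu,t_0)}. \tag{3.2}
$$

*(ii) Suppose that there is $\mu_*>|a|$ with $F(\mu,t)\le0$ for all $\mu\ge\mu_*$ and $t\in[0,T)$. Then $T=\infty$ and*

$$
M(t)\le3M_0+2\nu\max(\mu_*,4\pi\nu)^2\,t. \tag{3.3}
$$

*Thus a solution blows up if and only if $F$ is positive at some $(\mu,t)$. Otherwise its mass grows at most linearly.*

Part (i) follows at once. Since $|f|^2\ge F$, Eq. (3.1) gives $F(\mu,t)\ge e^{2\nu\mu(t-t_0)}F(\mu,t_0)$. By Eq. (2.7), however, $F\le1$ for as long as the solution exists. This proves Eq. (3.2). Part (ii) requires an estimate on the phase of $g$.

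### 3.2. The phase of the Jost solution

**Lemma.** *Let $\mu>0$, and suppose that $g$ has no zeros on $[\mu,\infty)$. Let $\theta$ be the continuous branch of $\arg g$ on this ray that vanishes at infinity. Then*

$$
|\theta(\mu)|\le\pi M/\mu. \tag{3.4}
$$

*If $M\le\mu$, the hypothesis holds automatically, and*

$$
\theta(\mu)^2\le\frac{2M}{\mu}\log\frac1{|g(\mu)|},\qquad \log\frac1{|g(\mu)|}\le\frac{2M}{\mu}. \tag{3.5}
$$

*Proof.* The function $g$ is analytic and bounded by one in the right half plane. Its canonical factorization [17, Chapter II] gives

$$
\log\frac1{|g(z)|}=\ell\operatorname{Re}z+\int_{\mathbb R}\frac{\operatorname{Re}z\,d\sigma(y)}{|z-iy|^2}+\sum_j\log\Big|\frac{z+\bar z_j}{z-z_j}\Big|,
$$

where $\ell\ge0$, $\sigma$ is a positive measure, and the $z_j$ are the zeros of $g$. All terms are nonnegative. Multiply by $z$ and let $z\to+\infty$. Fatou's lemma and Eq. (2.7) yield

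$$
\ell=0,\qquad \sigma(\mathbb R)+2\sum_j\operatorname{Re}z_j\le M .
$$

Since $g\to1$ at $+\infty$, it follows that

$$
g(z)=\prod_j\frac{z-z_j}{z+\bar z_j}\,\exp\Big(-\int\frac{d\sigma(y)}{z-iy}\Big).
$$

Let $\varrho$ be the sum of $\sigma$, placed on the imaginary axis, and of length measure on the horizontal segments $[-\bar z_j,z_j]$. Its total mass is at most $M$. No segment meets $[\mu,\infty)$, so

$$
\log|g(\mu)|+i\theta(\mu)=-\int\frac{d\varrho(z)}{\mu-z}.
$$

If $\operatorname{Re}z\le\mu/2$, then $|\operatorname{Im}(\mu-z)^{-1}|\le1/\mu$. A segment that reaches beyond $\operatorname{Re}z=\mu/2$ has length greater than $\mu$ and contributes an angle of at most $\pi$. This proves Eq. (3.4).

If $M\le\mu$, then $\operatorname{Re}z_j\le\mu/2$ for every $j$. Consequently,

$$
\frac\mu2\int\frac{d\varrho}{|\mu-z|^2}\le\log\frac1{|g(\mu)|}\le\frac{2M}\mu .
$$

The Cauchy–Schwarz inequality gives $\theta^2\le M\int|\mu-z|^{-2}d\varrho$, and Eq. (3.5) follows. ∎

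### 3.3. Necessity of the criterion

We now prove Theorem 1(ii). By Eq. (2.7), the inequality $F\le0$ implies that $g\ne0$ and $(\mu+a)|f/g|\le\mu$. The branch $\theta$ is therefore defined on $[\mu_*,\infty)$. It is continuous in $t$, because $g\to1$ at infinity locally uniformly in $t$.

Take $\mu=\max(\mu_*,4\pi\nu)$. By Eq. (2.8),

$$
\dot\theta=-h-(\mu+a)\operatorname{Re}(\bar bf/g)\le-h+\mu\sqrt h\le\tfrac12(\mu^2-h).
$$

Integrating, and using Eqs. (2.3) and (3.4), we obtain

$$
\frac{M(t)-M_0}{2\nu}\le\theta(0)-\theta(t)+\frac{\mu^2t}2\le\frac{M(t)+M_0}{4\nu}+\frac{\mu^2t}2 .
$$

This is Eq. (3.3), and Eq. (2.5) then shows that $T=\infty$. ∎

## 4. Maximality of the linearizable class

### 4.1. Classification of the Robin BCs

Let $\mathcal B\subset H^1$ be the set of initial data for which $T<\infty$.

**Theorem 2.** *If $\nu\le0$, then $\mathcal B$ is empty. If $\nu>0$, then $\mathcal B$ is open and nonempty, and the following hold.*

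*(a) If $a\ge0$, then $\mathcal B$ is dense in $H^1$.*

*(b) If $a<0$, every solution with $M_0<|a|^3/(|a|+2\nu)^2$ is global, and $M(t)\le(1+2\nu/|a|)^2M_0$.*

Call the BC (1.2) *linearizable by extension* if, for a dense set of data in $H^1$, the solution is the restriction of a solution of Eq. (1.1) that is continuous on the whole $(x,t)$ plane. No assumption is made on how the extension is constructed or on its behavior as $x\to-\infty$.

**Corollary.** *All $H^1$ solutions of Eqs. (1.1)–(1.2) exist for all $t\in\mathbb R$ if and only if $\operatorname{Im}\alpha=-c/2$. No BC with $\operatorname{Im}\alpha\ne-c/2$ is linearizable by extension.*

The first assertion follows from Theorem 2 and time reversal. For the second, let $\nu>0$. Equations (2.3) and (2.5) show that $\int_0^T|q(0,t)|^2dt=\infty$ for all data in the open set $\mathcal B$. Such a solution has no continuous extension. For $\nu<0$, the same obstruction occurs at negative times.

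### 4.2. Proof of the classification

If $\nu\le0$, the mass is nonincreasing, and Eq. (2.5) gives $T=\infty$. Let $\nu>0$. We verify the remaining claims in turn.

**1. Openness.** If $T<\infty$, Theorem 1(ii) provides $\mu$ and $t_0<T$ with $F(\mu,t_0)>0$. By continuous dependence, this inequality persists for nearby data. These data blow up by Theorem 1(i).

**2. Existence.** For $A>|a|$, take the datum

$$
p_0(x)=A\operatorname{sech}A(x+x_0),\qquad A\tanh Ax_0=a. \tag{4.1}
$$

The solution of Eq. (2.6) is

$$
\psi=\frac1{\mu+A}\big(-p_0,\ \mu+A\tanh A(x+x_0)\big). \tag{4.2}
$$

Hence

$$
F(\mu,0)=\frac{A-\mu}{A+\mu}, \tag{4.3}
$$

which is positive for $|a|<\mu<A$.

**3. Density for $a>0$.** At $\mu=a$, Eq. (2.8) gives $|f(a,t)|=e^{\nu at}|f(a,0)|$. Therefore

$$
T\le\frac1{\nu a}\log\frac1{|f(a,0)|}
$$

whenever $f(a,0)\ne0$. The quantity $f(a,0)$ is a real-analytic function of the datum, and it is not identically zero by Eq. (4.2). Its zero set thus has empty interior.

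**4. Density for $a=0$.** It suffices to approximate any $p_0\in H^1$ supported in some interval $[0,R]$. For $\varepsilon<1/R$, set

$$
p_\varepsilon=p_0+\varepsilon\omega\chi(\varepsilon x),\qquad \chi\in C_c^\infty(1,2)\ \text{real},\qquad |\omega|=1 .
$$

The added term has $H^1$ norm $O(\varepsilon^{1/2})$. Since $p_\varepsilon$ has compact support, $\psi$ is continuous up to $\mu=0$. At $\mu=0$,

$$
\psi(R)=(-\omega\sin s,\ \cos s),\qquad s=\int\chi\,dx .
$$

Every complex line in $\mathbb C^2$ contains a vector of this form, and the transfer matrix across $[0,R]$ is unitary at $\mu=0$. We can therefore choose $\omega$ and $\chi$, independently of $\varepsilon$, so that $g=0$ and $|f|=1$ at $\mu=0$. Then $F=|f|^2-|g|^2>0$ for small $\mu>0$, and Theorem 1(i) applies.

**5. Small data for $a<0$.** At $\mu=|a|$, Eq. (2.8) reduces to $\dot g=-ihg$. Thus $|g|$ is constant, and $\theta+M/\nu$ is constant for as long as $M\le|a|$. During that time, Eq. (3.5) gives $|\theta(t)|\le2\sqrt{M_0M(t)}/|a|$. Hence

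$$
M-M_0\le\frac{2\nu}{|a|}\sqrt{M_0}\,\big(\sqrt M+\sqrt{M_0}\big),
$$

that is, $\sqrt M\le(1+2\nu/|a|)\sqrt{M_0}$. Under the hypothesis of (b), the mass therefore never reaches $|a|$, and the solution is global. ∎

## 5. Solution behavior

Throughout this section $\nu>0$.

### 5.1. Lifespan

Consider a solution that blows up. Once $M>\max(0,-2a)$, the quantity $K$ is positive and nondecreasing. Equation (2.3) then gives

$$
\frac d{dt}\Big[\int_M^\infty\frac{ds}{s^2+2as}-\frac D{K^2}\Big]=-\nu+\nu\Big(1-\frac hK\Big)^2+\frac{2D\dot K}{K^3}\ge-\nu .
$$

Moreover, $\dot D\le K\dot M$ implies $D\le M^3/3+O(M^2)$, so the bracket tends to zero as $t\to T$. It follows that

$$
\nu(T-t)\ge\int_M^\infty\frac{ds}{s^2+2as}-\frac D{K^2}. \tag{5.1}
$$

In particular, every blow-up solution satisfies

$$
\liminf_{t\to T}\ \nu(T-t)M(t)\ge\tfrac23 .
$$

For the datum (4.1), one has $M_0=A-a$ and $D(0)=\nu^2M_0$. Let $\mu\downarrow|a|$ in Eqs. (3.2) and (4.3), and combine the result with Eq. (5.1). This gives

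$$
\tau_A-\frac{\nu^2(A-a)}{(A^2-a^2)^2}\le\nu T\le\tau_A,\qquad \tau_A=\int_A^\infty\frac{ds}{s^2-a^2}.
$$

The bound (3.2) is thus asymptotically sharp as $A\to\infty$.

For example, consider the Neumann problem with $c>0$. The solution with $q(x,0)=Ae^{icx}\operatorname{sech}Ax$ blows up for every $A>0$, however small, at a time satisfying

$$
\frac1{cA}\Big(1-\frac{c^2}{A^2}\Big)\le T\le\frac1{cA}.
$$

### 5.2. Stable collapse

**Theorem 3.** *There is an absolute constant $\varepsilon_0>0$ with the following property. If*

$$
|\kappa|<\varepsilon_0M_0,\qquad D(0)<\varepsilon_0M_0^3, \tag{5.2}
$$

*then $T<\infty$ and, as $t\to T$,*

$$
\nu(T-t)M(t)\to1,\qquad \frac{e^{-i\arg q(0,t)}}{M(t)}\,q\Big(\frac y{M(t)},t\Big)\to\operatorname{sech}y\quad\text{in }H^1 .
$$

The conditions (5.2) define an open set, which contains the data (4.1) for large $A$. The proof has four steps. The letter $C$ and the implied constants denote absolute constants.

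**1. Closeness to a soliton.** Let $\delta=\max(D/M^3,|\kappa|/M)$, and consider any sequence of functions $u\in H^1$ and parameters $\kappa$ with $\delta\to0$. Put

$$
S(y)=M^{-1}e^{-i\arg u(0)}u(y/M).
$$

Then $\|S\|=1$ and $\|S_y+S\int_0^y|S|^2\|\to0$. Also $S(0)\to1$, by Eq. (2.4).

The sequence is therefore bounded in $H^1$. Every weak limit solves $S_y+S\int_0^y|S|^2=0$ with $S(0)=1$, and so equals $\operatorname{sech}y$. Since $\|\operatorname{sech}\|=1$, the convergence is strong in $L^2$. The approximate equation then makes it strong in $H^1$.

By scaling and Eq. (4.2),

$$
e^{-i\arg u(0)}f(Mz)\to-\frac1{1+z},\qquad g(Mz)\to\frac z{1+z}
$$

locally uniformly in $\operatorname{Re}z>0$. Hence $F(Mz)\to(1-z)/(1+z)$ in $C^1_{\rm loc}(0,\infty)$.

We can thus fix an absolute constant $\delta_1\in(0,1/10)$ such that $\delta\le\delta_1$ implies the following:

- $M^2/2\le h\le2M^2$ and $0<K\le\frac{11}{10}h$.
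- $F(M/2)\ge\frac14$, and $|f|\ge\frac14$ on $[M/2,2M]$.
- $F$ has exactly one zero $\zeta$ in $[M/2,2M]$. It lies in the interior and satisfies

$$
F_\mu(\zeta)\le-\frac1{4M},\qquad \operatorname{Re}g(\zeta)\ge\frac14,\qquad \frac{M+a+\zeta}{\zeta+a}\le\frac94 .
$$

**2. Removing the soliton.** Assume $\delta\le\delta_1$. We apply the classical Darboux transformation [18] at $\mu=\zeta$:

$$
G=\frac{2\zeta\psi_1\bar\psi_2}{|\psi|^2},\qquad s=\zeta\,\frac{|\psi_2|^2-|\psi_1|^2}{|\psi|^2},\qquad \tilde p=p+G,\qquad r=p+\tilde p .
$$

Equation (2.6) gives

$$
|G|^2+s^2=\zeta^2,\qquad G_x=sr,\qquad s_x=|p|^2-|\tilde p|^2 .
$$

Here $\tilde p\in H^1$ and $s(\infty)=\zeta$, while $F(\zeta)=0$ means that $s(0)=a$. Thus $\|\tilde p\|^2=M+a-\zeta\ge0$. Furthermore,

$$
(|\tilde p_x|^2-|\tilde p|^4)-(|p_x|^2-|p|^4)=\tfrac12(s|r|^2)_x+\tfrac12(\zeta^2-s^2)s_x .
$$

Integrating, and using $|r|^2=2|p|^2+2|\tilde p|^2-|G|^2$ at $x=0$, we obtain

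$$
E_{-a}(\tilde p)=E_a(p)+\tfrac13(\zeta^3-a^3).
$$

Now apply Eq. (2.2) to $\tilde p$ with $\beta=-a$, and to $p$ with $\beta=a$. The result is

$$
\|p_x+Wp\|^2\ge\tfrac13\big[(M+a)^3-(M-\zeta)^3-\zeta^3-a^3\big]=M(\zeta+a)(M+a-\zeta).
$$

Since $p=e^{i\nu x}v$, the left-hand side is at most $(\sqrt D+\nu\sqrt M)^2\le\frac{10}9D+10\nu^2M$. Therefore

$$
K-\zeta^2\le(M+a)^2-\zeta^2\le\frac{5D}{2M}+23\nu^2. \tag{5.3}
$$

**3. Averaging the boundary intensity.** Let $\eta\in(0,1/2)$ be an absolute constant, to be chosen in step 4, and put $\mu_0=\eta M_0$. The constants $C$ below do not depend on $\eta$.

By step 1, we can choose $\varepsilon_0\le\min(\delta_1/4,\eta/2)$ so small that Eq. (5.2) implies $F(\mu,0)\ge\frac14$ on $[\mu_0,M_0/2]$. Note that then $|a|<\mu_0$ and $\nu<\mu_0$.

Let $[0,t_*)$ be the maximal subinterval of $[0,T)$ on which $\delta<\delta_1$, and let $t<t_*$. Each $\mu\in[M_0/2,M(t)/2]$ equals $M(t')/2$ for some $t'\le t$. Since $F$ is nondecreasing in time, $F(\mu,t)\ge\frac14$ on all of $[\mu_0,M(t)/2]$. Hence $|f|\ge\frac14$ on $[\mu_0,2M(t)]$.

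We may therefore define

$$
\Theta(t)=\arg g(\zeta(t),t)+\int_{\mu_0}^{\zeta(t)}\operatorname{Im}\frac{f_\mu}f\,d\mu,
$$

with the principal value of the argument. Cauchy's estimate and Eq. (2.7) give $|f_\mu|,|g_\mu|\le1/\mu$, so

$$
|\Theta|\le\frac\pi2+4\log\frac{2M}{\mu_0}\le C\Big(\frac M{\mu_0}\Big)^{1/2}. \tag{5.4}
$$

By the implicit function theorem and Eq. (3.1), $\zeta(t)$ is $C^1$ and $|\dot\zeta|\le8\nu M\zeta$. Thus

$$
\dot\Theta=\operatorname{Im}\Big(\frac{f_t}f+\frac{g_t}g\Big)\Big|_{\mu=\zeta}-\operatorname{Im}\frac{f_t}f\Big|_{\mu=\mu_0}+O(\nu M).
$$

At $\mu=\zeta$ we have $(\zeta-a)/|f|^2=(\zeta+a)/|g|^2$. The terms of Eq. (2.8) containing $b$ or $h$ therefore cancel, and the first expression equals $\zeta^2-\nu^2/4$. The second equals $h+O(\mu_0M)$, also by Eq. (2.8). We conclude that

$$
\dot\Theta=\zeta^2-h+O(\mu_0M). \tag{5.5}
$$

**4. Closing the estimate.** Equations (2.3), (5.3) and (5.5) give, on $[0,t_*)$,

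$$
\dot D\le\nu K(K-h)\le\nu K\Big(\frac{5D}{2M}+C\mu_0M\Big)+\nu K\dot\Theta .
$$

Set $\tilde D=D-\nu K\Theta$. By Eq. (5.4), $|D-\tilde D|\le C\mu_0^{1/2}M^{5/2}$. Using $\nu K\le\frac{11}{10}\dot M$ and $\dot K=2(M+a)\dot M$, and taking $M$ as the independent variable, we find

$$
\frac{d\tilde D}{dM}\le\frac{11}4\,\frac{\tilde D}M+C\mu_0^{1/2}M^{3/2}.
$$

Dividing by $M^{11/4}$ and integrating yields

$$
\frac D{M^3}\le\big(\varepsilon_0+C\eta^{1/2}\big)\Big(\frac{M_0}M\Big)^{1/4}. \tag{5.6}
$$

Now choose $\eta$ so that $C\eta^{1/2}\le\delta_1/4$. Then $\delta\le\delta_1/2$ on $[0,t_*)$, which forces $t_*=T$.

Consequently $\dot M\ge\nu M^2/2$ on $[0,T)$, so $T<\infty$ and $M\to\infty$. By Eq. (5.6), $\delta\to0$. Step 1 now gives the profile of $u$, and hence that of $q$. Finally,

$$
\frac d{dt}\frac1M=-\frac{\nu h}{M^2}\to-\nu,
$$

which gives $\nu(T-t)M\to1$. ∎

## 6. Conclusions

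We have shown that the Robin BCs linearized in [5] are exactly those for which the focusing NLS equation in the laboratory frame has a global flow in both time directions. For every other Robin BC, the Lax pair still provides an exact monotonicity law, and this law determines which solutions blow up. The Neumann problem with $c>0$ is an extreme case, since blow-up occurs for generic data and for data arbitrarily small in $H^1$.

These results have some limitations. For $\nu<0$ the obstruction to linearizability arises only at negative times. For $a=0$, density of the blow-up set was proved in the $H^1$ topology, using perturbations located far from the boundary. The criterion of Theorem 1 is explicit in the datum only when $F$ is already positive somewhere at $t=0$. Also, the envelope approximation behind Eq. (1.1) will fail physically before the singularity is reached.

Two mathematical questions remain open. The first is whether the rate and profile of Theorem 3 hold for generic blow-up solutions. The second is whether analogues of Eq. (3.1) govern the non-linearizable BCs of other equations in the NLS hierarchy.

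## References

1. M. J. Ablowitz and H. Segur, J. Math. Phys. **16**, 1054 (1975).
2. E. K. Sklyanin, Funct. Anal. Appl. **21**, 164 (1987).
3. R. F. Bikbaev and V. O. Tarasov, J. Phys. A **24**, 2507 (1991).
4. G. Biondini and A. Bui, Stud. Appl. Math. **129**, 249 (2012).
5. K. Plaisier Leisman, G. Biondini and G. Kovačič, *Linearizable boundary value problems for the nonlinear Schrödinger equation in laboratory coordinates*, arXiv:1811.08373.
6. P. Deift and J. Park, Int. Math. Res. Not. **2011**, 5505 (2011).
7. A. Its and D. Shepelsky, *Initial boundary value problem for the focusing NLS equation with Robin boundary condition: half-line approach*, arXiv:1201.5948.
8. J. M. Lee and J. Lenells, *The Robin problem for the nonlinear Schrödinger equation on the half-line*, arXiv:2111.02629.
9. C. Zhang, *On an inverse scattering transform for the nonlinear Schrödinger equation on the half-line*, arXiv:2106.02336.
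10. *Integrable boundary conditions for the nonlinear Schrödinger hierarchy*, arXiv:2502.21052.
11. D. C. Antonopoulou, A. Chatziafratis and S. Kamvissis, *Near integrability and long time asymptotics for the focusing NLS non-homogeneous Robin problem*, arXiv:2612.50761.
12. V. K. Kalantarov and T. Özsarı, *Qualitative properties of solutions for nonlinear Schrödinger equations with nonlinear boundary conditions on the half-line*, arXiv:1508.01043.
13. Y. Wu, *Global well-posedness for the nonlinear Schrödinger equation with derivative in energy space*, arXiv:1310.7166.
14. B. A. Malomed, *Spatial solitons supported by localized gain*, arXiv:1408.3579.
15. Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).
16. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations* (Springer, 1983).
17. J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981).
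18. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).
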